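\documentclass[prl,amsmath,amssymb,twocolumn,10pt]{revtex4-1}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Hole probability of an arbitrary convex region in a $d$-dimensional Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For noninteracting fermions at low temperature in dimension $d>1$, the probability $P$ that a large region is empty has so far been computed for a ball. We determine the leading asymptotics of $\log P$ for every bounded convex shape. In the ground state, $-\log P$ is a universal constant times $k_F^{d+1}$ times the integral, over the region, of the distance to its boundary ($k_F$ is the local Fermi wave-vector). We prove this for any smooth trap, at any point of the bulk, and for all hole sizes that are large compared with the interparticle distance and small compared with the cloud. We also prove an explicit formula at finite temperature. It shows that the ball is the hardest convex region to empty at fixed volume, and that the order of the thermal transition recently predicted for the ball depends on the shape.
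\end{abstract}

\maketitle

The probability of a large gap in a spectrum is a classical quantity of random matrix theory. In the bulk of the Gaussian unitary ensemble, the eigenvalues have the same statistics as the positions of free fermions on a line in their ground state. An interval of large half-length $R$ is then empty with a probability $P$ such that $\log P\simeq-(k_FR)^2/2$, where $k_F$ is the Fermi wave-vector \cite{CM73,Dyson76,Widom94}. This decay is much faster than for independent particles. It measures how strongly the Pauli principle opposes a change of density.

In dimension $d>1$ the positions of the fermions still form a determinantal point process (DPP) \cite{Macchi,DLMS}. Torquato, Scardicchio and Zachary conjectured that $-\log P$ grows as $R^{d+1}$ for a ball of radius $R$ \cite{TSZ}. Gouraud, Le Doussal and Schehr \cite{GLS} split the gas into sectors of fixed angular momentum, identified each sector with a Wishart-Laguerre ensemble, and found
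\be\label{ball0}
-\log P\simeq\kappa_d\,(k_FR)^{d+1},\qquad \kappa_d=\frac{2}{(d+1)^2\,d!}\;.
\ee
Recently, Del Vecchio Del Vecchio, Le Doussal and Schehr \cite{DLS} extended \eqref{ball0} to temperatures $T\sim k_F/R$ by a Coulomb gas argument in each sector. They predicted a transition of order $\frac32(d+1)$, which Xu had proved in $d=1$ \cite{Xu}.

Both calculations need rotation invariance, and Ref.~\cite{DLS} leaves other shapes and general potentials as open problems. Holes of general shape are understood for the Ginibre ensemble \cite{AR}, but that process is itself a Coulomb gas. As for general potentials, the kernel of the DPP is known to converge to that of free fermions \cite{DLMS,DL}. This convergence controls $P$ only at fixed $k_FR$.

In this Letter we solve both problems for convex holes. We set $m=\hbar=k_B=1$ and study spinless fermions in the grand canonical ensemble, at chemical potential $\mu$ and temperature $T\ge0$. The one-body Hamiltonian is
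\be\label{H}
H=-\tfrac12\Delta+V(x),\qquad V(x)=\mu\,\mathcal V(x/R_e)\;.
\ee
The profile $\mathcal V\ge0$ is any fixed $C^2$ function on $\mathbb R^d$, $d\ge1$, and $R_e$ sets the size of the cloud. The harmonic trap has $\mathcal V(y)=|y|^2$ and $R_e=\sqrt{2\mu}$. Free fermions have $\mathcal V=0$ and $R_e$ arbitrary. We choose a bulk point $x_0=R_ey_0$, with $y_0$ fixed and $\mathcal V(y_0)<1$, and put $k_F=\sqrt{2(\mu-V(x_0))}$.

Let $\Omega$ be a fixed nonempty bounded open convex set, with no regularity assumed. We write
\be
\delta(x)=\dist(x,\Omega^c),\qquad \Omega_w=\{x:\delta(x)>w\}\;.
\ee
Let $P$ be the probability that $\mathcal D=x_0+R\,\Omega$ contains no fermion. Consider the limit
\be\label{regime}
z=k_FR\to\infty,\quad \epsilon=\frac R{R_e}\to0,\quad \theta=\frac{\pi TR}{k_F}\ \text{fixed},
\ee
where $\theta\geq0$ and no relation between $z$ and $\epsilon$ is required. Our main result is that $-z^{-d-1}\log P$ converges to
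\be\label{main}
\Phi_\Omega(\theta)=\gamma_d\int_0^\infty dw\,|\Omega_w|\,(1-\theta^2w^2)_+^{\frac{d+1}2}\;.
\ee
Here $|\cdot|$ is the volume, $a_+=\max(a,0)$, and $\gamma_d=\omega_{d+1}/(2\pi)^d$, where $\omega_d$ is the volume of the unit ball of $\mathbb R^d$. In the ground state ($\theta=0$) this reads
\be\label{main0}
-\log P\simeq\gamma_d\,k_F^{d+1}\int_{\mathcal D}\dist(x,\partial\mathcal D)\,dx\;,
\ee
with $\gamma_1=\frac12$, $\gamma_2=\frac1{3\pi}$ and $\gamma_3=\frac1{16\pi}$. Table \ref{tab} gives some examples.

\begin{table}[t]
\begin{tabular}{|c|l|c|}
\hline
$d$ & region $\mathcal D$ & $-\log P/k_F^{d+1}$\\
\hline
2 & disk of radius $a$ \cite{GLS} & $a^3/9$\\
2 & triangle of area $S$, inradius $r$ & $rS/(9\pi)$\\
2 & rectangle with sides $a\ge b$ & $b^2(3a-b)/(36\pi)$\\
\hline
3 & ball of radius $a$ \cite{GLS} & $a^4/48$\\
3 & cube of side $a$ & $a^4/(128\pi)$\\
3 & cylinder, radius $a$, height $b\ge2a$ & $a^3(2b-a)/96$\\
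\hline
\end{tabular}
\caption{Leading behavior in the ground state, from \eqref{main0}.}\label{tab}
\end{table}

For the unit ball, $|\Omega_w|=\omega_d(1-w)_+^d$. Since $\gamma_d\omega_d=2/(d+1)!$, Eq.~\eqref{main} becomes
\be\label{ballT}
\Phi_{\rm ball}(\theta)=\frac2{(d+1)!}\int_0^1dw\,(1-w)^d(1-\theta^2w^2)_+^{\frac{d+1}2}.
\ee
At $\theta=0$ this is $\kappa_d$. For $\theta>0$ it establishes the scaling form predicted in \cite{DLS}; explicit expressions are compared in \cite{SM}.

The dependence on the shape has several consequences. First, the $w$-neighborhood of $\Omega_w$ lies in $\Omega$. When $w>0$ and $\Omega_w$ is nonempty, the Brunn-Minkowski inequality therefore gives $|\Omega_w|^{1/d}\le|\Omega|^{1/d}-w\,\omega_d^{1/d}$, with equality only for a ball. Hence, for every $\theta$, the ball is the unique maximizer of $\Phi_\Omega$ among convex shapes of given volume.

Second, the thermal transition depends on the shape. Take a rectangular box whose smallest side length $2r$ occurs in exactly $m$ directions. On $[0,r]$, $|\Omega_w|$ is a polynomial with a zero of order $m$ at $w=r$. For $\theta>1/r$, \eqref{main} is then a polynomial in $1/\theta$. For $\theta<1/r$ it differs from that polynomial by an integral over $r<w<1/\theta$, which behaves as
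\be
(1-\theta r)^{m+\frac{d+3}2}\;.
\ee
The order is $\frac32(d+1)$ for a cube, as for a ball, but it is $\frac12(d+5)$ for a generic box.

Third, for a homogeneous gas at $T=0$, $P$ is unchanged when the hole and the Fermi sea are exchanged. Indeed, for two projectors, $\Pi_1\Pi_2\Pi_1$ and $\Pi_2\Pi_1\Pi_2$ have the same nonzero eigenvalues. For a ball of radius $R$ and an arbitrary bounded convex Fermi sea $\mathcal F$ we thus obtain
\be
-\log P\simeq\gamma_d\,R^{d+1}\int_{\mathcal F}\dist(p,\partial\mathcal F)\,dp\;.
\ee

We now prove \eqref{main}, leaving the analytic estimates to \cite{SM}. We place the origin at $x_0$ and measure lengths in units of $R$. The operator $\h=2(H-V(x_0))/k_F^2$ becomes
\be\label{h}
\h=-z^{-2}\Delta+W,\quad W(x)=\frac{\mathcal V(y_0+\epsilon x)-\mathcal V(y_0)}{1-\mathcal V(y_0)}.
\ee
We use only two properties of $W$. It is bounded below by a constant $-C_0\le0$, and $W$, $\nabla W$, $\nabla^2W$ are $O(\epsilon)$ on bounded sets. The Fermi level of $\h$ is $E=1$, but it is useful to let $E$ vary. We set
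\be
n(\lambda)=\frac1{1+e^{\pi z(\lambda-E)/(2\theta)}},\qquad\sigma=1-n\;,
\ee
with $n=\one_{\lambda\le E}$ if $\theta=0$, and we write $n,\sigma$ also for $n(\h),\sigma(\h)$. Let $A=\one_\Omega\,\sigma\,\one_\Omega$, acting on $L^2(\Omega)$, and
\be
I(\theta,E)=-\log\Det A\;.
\ee
The DPP has kernel $n$, so that $-\log P=I(\theta,1)$ \cite{Macchi,DLMS}. We first show, for $\theta>0$ and $E>0$, that $z^{-d-1}I(\theta,E)$ tends to
\be\label{goal}
\Phi(\theta,E)=\gamma_d\int_\Omega dx\int_0^{\delta(x)}dw\,(E-\theta^2w^2)_+^{\frac{d+1}2},
\ee
which is \eqref{main} at $E=1$. A dilation changes $(z,\theta,\Omega)$ into $(z/\theta,1,\theta\Omega)$ and preserves both $I$ and $z^{d+1}\Phi$. We may therefore set $\theta=1$.

{\it A sum rule.} Let $J=\sqrt\sigma\,\one_\Omega$, which maps $L^2(\Omega)$ into $L^2(\mathbb R^d)$. The operator $A=J^*J$ is invertible, since $\sigma>0$ and $1-A$ is trace class \cite{SM}. Hence $\Pi=JA^{-1}J^*$ is the orthogonal projector on the range of $J$. The operator
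\be
D=\Pi-JJ^*=J(A^{-1}-1)J^*
\ee
satisfies $0\le D\le1$ and $\Tr D=\Tr(1-A)$. With the notation $\Tr_\Omega X=\Tr(\one_\Omega X\one_\Omega)$, this is the exact sum rule
\be\label{sumrule}
\Tr(nD)+\Tr(\sigma D)=\Tr_\Omega n\;.
\ee
Moreover $\partial_En=\frac{\pi z}2n\sigma$, so that
\be\label{dI}
\partial_EI=\frac{\pi z}2\Tr(A^{-1}J^*nJ)=\frac{\pi z}2\big[\Tr(nD)+\Tr_\Omega(n\sigma)\big].
\ee
The two traces over $\Omega$ take their semiclassical values \cite{SM},
\be\label{weyl}
\Big(\frac{2\pi}z\Big)^d\Tr_\Omega n\to\omega_dE_+^{d/2}|\Omega|,\quad \frac{\Tr_\Omega(n\sigma)}{z^d}\to0\;.
\ee
It remains to find $\Tr(nD)$. We will bound both terms on the left of \eqref{sumrule} from below, and check that the two bounds add up to the right-hand side. The idea of combining a one-sided local bound with a known total mass comes from the study of Christoffel functions and Bergman kernels \cite{Totik,Berman}.

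{\it Phase space.} For a velocity $u\in\mathbb R^d$ with $u^2\ne E$, put $s_0=E-u^2$ and $w_0=\sqrt{(s_0)_+}$, and define
\be\label{tau}
\tau(w)=\int_{w_0}^w\frac{dv}{\sqrt{v^2-s_0}}\quad\text{for }w\ge w_0\;,
\ee
\be\label{Gamma}
\Gamma_u=\{x+tu:\ \delta(x)>w_0,\ |t|<\tau(\delta(x))\}\;.
\ee
Note that $\Gamma_u\supset\Omega$ when $u^2>E$. Let $\phi_{X,u}$ be a normalized wave packet of position $X$ and momentum $zu$, slightly wider than $z^{-1/2}$. The key estimate, proved in \cite{SM}, is
\be\label{key}
X\in\Gamma_u\quad\Longrightarrow\quad\|\Pi\,\phi_{X,u}\|\to1\;.
\ee

The mechanism behind \eqref{key} is the following. With $s=E-\h$, the operator $\cos(az\sqrt{v^2-s})$ is a Klein-Gordon propagator, so it enlarges supports by at most $a$. Starting from a packet at $x$, we may apply such propagators with total length up to $\delta(x)$ without leaving $L^2(\Omega)$. Those with $v<w_0$ amplify the packet by a total factor $\exp(z\int_0^{w_0}\sqrt{s_0-v^2}\,dv)$, which cancels the factor $\sqrt\sigma$ in $J$. Those with $v>w_0$ transport it for a total time of up to $\tau(\delta(x))$.

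The packets resolve the identity with the measure $(z/2\pi)^d\,dX\,du$, and their energy concentrates at $u^2$ \cite{SM}. If $u^2<E$, then $\sqrt n\,\phi=\phi+o(1)$ and $\sqrt\sigma\,\phi=o(1)$ in norm. If $u^2>E$, the roles of $n$ and $\sigma$ are exchanged. By \eqref{key}, the expectation value $\langle\phi,D\phi\rangle=\|\Pi\phi\|^2-\|\one_\Omega\sqrt\sigma\phi\|^2$ thus tends to $1$ in two cases: for $u^2<E$ and $X\in\Gamma_u$, and for $u^2>E$ and $X\in\Gamma_u\setminus\overline\Omega$. We write the traces of the positive operators $\sqrt nD\sqrt n$ and $\sqrt\sigma D\sqrt\sigma$ as integrals over the packets. Fatou's lemma then gives
\be\label{fatou}
\begin{split}
\liminf\Big(\frac{2\pi}z\Big)^d\Tr(nD)&\ge S_-=\!\int_{u^2<E}\!|\Gamma_u|\,du\,,\\
\liminf\Big(\frac{2\pi}z\Big)^d\Tr(\sigma D)&\ge S_+=\!\int_{u^2>E}\!(|\Gamma_u|-|\Omega|)\,du\,.
\end{split}
\ee

{\it Convex regions.} Convexity enters in the volume of $\Gamma_u$. Let $u\neq0$ and consider a line $y+r\,u/|u|$, $r\in\mathbb R$, which meets $\Omega_{w_0}$. The intersection is an interval $(r_-,r_+)$. The function $\delta$ is concave in $\Omega$, and $\tau$ is increasing and concave. Hence $f(r)=|u|\,\tau(\delta(y+ru/|u|))$ is concave on this interval, and it vanishes at $r_\pm$. The line meets $\Gamma_u$ in the interval with endpoints
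\be
\begin{split}
\inf(r-f)&=r_--\textstyle\int(f'-1)_+\,dr\;,\\
\sup(r+f)&=r_++\textstyle\int(-f'-1)_+\,dr\;.
\end{split}
\ee
Its length is $\int\max(1,|f'|)\,dr$. Integrating over parallel lines gives $|\Gamma_u|=\int_\Omega\varrho(x,u)\,dx$, with
\be\label{rho}
\varrho=\one_{u^2+\delta^2>E}\,\max\Big(1,\frac{|u\cdot\nabla\delta|}{\sqrt{u^2+\delta^2-E}}\Big)\;.
\ee

We now integrate over $u$ at fixed $x$. Almost everywhere $|\nabla\delta|=1$, and we decompose $u=u_1\nabla\delta+u_\perp$. Put $c^2=E-\delta^2-u_\perp^2$. If $c^2\le0$, then $\varrho=1$. If $c^2>0$, then $\varrho=\one_{|u_1|>c}\,|u_1|/\sqrt{u_1^2-c^2}$, and $\int|\varrho-1|\,du_1=4c$, so that all integrals converge absolutely. In both cases
\be\label{1d}
\begin{split}
&\int_{\mathbb R}(\varrho-1)\,du_1=0\;,\\
&\int_{u_1^2<E-u_\perp^2}\varrho\,du_1=2\min\Big(\delta,\sqrt{(E-u_\perp^2)_+}\Big)\;.
\end{split}
\ee
The first identity gives $S_-+S_+=\omega_dE^{d/2}|\Omega|$. By \eqref{sumrule} and \eqref{weyl}, the two traces in \eqref{fatou} must therefore converge to their lower bounds. The second identity says that $\int_{u^2<E}\varrho\,du$ is the volume of $\{u^2<E,\,|u_1|<\delta\}$. Thus \eqref{dI} yields
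\be\label{limdI}
\frac{\partial_EI}{z^{d+1}}\to\frac{\pi\,\omega_{d-1}}{(2\pi)^d}\int_\Omega dx\int_0^{\min(\delta(x),\sqrt E)}\!\!dw\,(E-w^2)^{\frac{d-1}2}.
\ee
Since $\omega_{d+1}=2\pi\omega_{d-1}/(d+1)$, with $\omega_0=1$, the right-hand side is $\partial_E\Phi(1,E)$. Integration over $E$ is justified by dominated convergence \cite{SM}. This proves \eqref{goal}, and hence \eqref{main} for all $\theta>0$.

{\it Zero temperature.} The ground state follows by comparison. Label two choices of $(\theta,E)$ by $1$ and $2$. The inequality $\log\Det(1+X)\le\Tr X$ gives $I_1-I_2\le\Tr[A_1^{-1}(A_2-A_1)]$, and so
\be\label{compare}
I_1-I_2\le\|A_1^{-1}\|\,\Tr_\Omega(\sigma_2-\sigma_1)_+\;.
\ee
Only a crude bound on $\|A_1^{-1}\|$ is needed. We show in \cite{SM} that on $L^2(\Omega)$, for some constant $C_1$ and large $z$,
\be\label{crude}
\one_\Omega\,\one_{\h>1}\,\one_\Omega\ge e^{-C_1z}\;.
\ee
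Fix $0<\eta<1$. We apply \eqref{compare} first to the pair $(\theta,1-\eta)$, $(0,1)$, and then to the pair $(0,1)$, $(\theta,1+\eta)$. In both cases $\sigma_1\ge\frac12\one_{\lambda>1}$ and, once $\pi z\ge2\theta$,
\be
(\sigma_2-\sigma_1)_+\le e^{-\pi z\eta/(2\theta)}\,e^{1-\lambda}\;.
\ee
Since $\Tr_\Omega e^{-\h}=O(z^d)$ \cite{SM}, the right-hand side of \eqref{compare} tends to zero for any fixed $0<\theta<\pi\eta/(2C_1)$. All limit points of $z^{-d-1}I(0,1)$ thus lie between $\Phi(\theta,1-\eta)$ and $\Phi(\theta,1+\eta)$. Letting $\theta\to0$ and then $\eta\to0$ proves \eqref{main0}.

In summary, we have proved that the cost of a large convex hole in a cold Fermi gas depends on its shape only through the volumes $|\Omega_w|$, and on the trap only through the local value of $k_F$. Convexity cannot simply be dropped: removing a hyperplane from a ball changes the integral in \eqref{main0} but does not change $P$. The rate for nonconvex regions remains open. So do the subleading terms, and the rate for nonspherical holes of size comparable to the cloud.

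\begin{thebibliography}{99}
\bibitem{CM73} J. des Cloizeaux and M. L. Mehta, J. Math. Phys. {\bf 14}, 1648 (1973).
\bibitem{Dyson76} F. J. Dyson, Commun. Math. Phys. {\bf 47}, 171 (1976).
\bibitem{Widom94} H. Widom, J. Approx. Theory {\bf 77}, 51 (1994).
\bibitem{Macchi} O. Macchi, Adv. Appl. Probab. {\bf 7}, 83 (1975).
\bibitem{DLMS} D. S. Dean, P. Le Doussal, S. N. Majumdar and G. Schehr, Phys. Rev. A {\bf 94}, 063622 (2016).
\bibitem{TSZ} S. Torquato, A. Scardicchio and C. E. Zachary, J. Stat. Mech. (2008) P11019.
\bibitem{GLS} G. Gouraud, P. Le Doussal and G. Schehr, {\it Hole probability for noninteracting fermions in a $d$-dimensional trap}, EPL {\bf 137}, 50003 (2022), arXiv:2104.08574.
\bibitem{DLS} G. Del Vecchio Del Vecchio, P. Le Doussal and G. Schehr, {\it A transition in the hole probability at finite temperature for free fermions in $d$ dimensions}, arXiv:2605.05431.
\bibitem{Xu} S.-X. Xu, {\it Asymptotics of the finite-temperature sine kernel determinant}, arXiv:2403.06722.
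\bibitem{AR} K. Adhikari and N. K. Reddy, {\it Hole probabilities for finite and infinite Ginibre ensembles}, arXiv:1604.08363.
\bibitem{DL} A. Deleporte and G. Lambert, {\it Universality for free fermions and the local Weyl law for semiclassical Schr\"odinger operators}, arXiv:2109.02121.
\bibitem{SM} See the Supplementary Material below.
\bibitem{Totik} V. Totik, Adv. Appl. Math. {\bf 25}, 322 (2000).
\bibitem{Berman} R. J. Berman, Amer. J. Math. {\bf 131}, 1485 (2009).
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, J. Differential Geom. {\bf 17}, 15 (1982).
\bibitem{BR} V. S. Buyarov and E. A. Rakhmanov, Sb. Math. {\bf 190}, 791 (1999).
\bibitem{Hepp} K. Hepp, Commun. Math. Phys. {\bf 35}, 265 (1974).
\bibitem{JL} D. Jerison and G. Lebeau, {\it Nodal sets of sums of eigenfunctions}, in {\it Harmonic Analysis and Partial Differential Equations} (University of Chicago Press, 1999).
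\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, {\it The stability for the Cauchy problem for elliptic equations}, Inverse Problems {\bf 25}, 123004 (2009), arXiv:0907.2882.
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{secnumdepth}{2}

\begin{center}
{\large Supplementary Material for\\ {\it Hole probability of an arbitrary convex region in a $d$-dimensional Fermi gas}}
\end{center}

After a comparison with earlier results, we prove the three estimates \eqref{weyl}, \eqref{key} and \eqref{crude} used in the Letter. Limits are taken along an arbitrary sequence with $z\to\infty$ and $\epsilon\to0$. The positive constants $c$ and $C$ do not depend on $z$ or $\epsilon$. In Sections \ref{s:weyl}--\ref{s:packets} we have $\theta=1$.

\section{Comparison with the results for the ball}

The scaling variable of Ref.~\cite{DLS} is $2\theta/\pi$. Expanding the polynomials in \eqref{ballT} gives
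\begin{align}
d=1:\quad&\Phi_{\rm ball}=\frac12-\frac{\theta^2}{12}\quad(\theta\le1),
&&\Phi_{\rm ball}=\frac2{3\theta}-\frac1{4\theta^2}\quad(\theta\ge1),\\
d=2:\quad&\Phi_{\rm ball}=\frac19-\frac{\theta^2}{60}+O(\theta^4),
&&\Phi_{\rm ball}=\frac\pi{16\theta}-\frac2{15\theta^2}+\frac\pi{96\theta^3}\quad(\theta\ge1),\\
d=3:\quad&\Phi_{\rm ball}=\frac1{48}-\frac{\theta^2}{360}+\frac{\theta^4}{3360}\quad(\theta\le1),
&&\Phi_{\rm ball}=\frac2{45\theta}-\frac1{24\theta^2}+\frac2{105\theta^3}-\frac1{288\theta^4}\quad(\theta\ge1).
\end{align}
Each of these expressions coincides with the Coulomb gas prediction of \cite{DLS}. The values at $\theta=0$ are those of \cite{GLS}. Neither result is used in our proof.

\section{Mean number of fermions and integration over the Fermi level}\label{s:weyl}

{\bf Proof of \eqref{weyl}.} For $t>0$, the Feynman-Kac formula reads
\be
z^{-d}\Tr_\Omega e^{-t\h}=(4\pi t)^{-d/2}\int_\Omega dx\;\mathbb E\exp\Big(-\int_0^tW(x+B_{t'}/z)\,dt'\Big)\;,
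\ee
where $B$ is a Brownian bridge whose law does not depend on $z$. The exponential is at most $e^{C_0t}$, and it tends to $1$ on each path. Hence
\be\label{heat}
\Tr_\Omega e^{-\h}\le Cz^d,\qquad z^{-d}\Tr_\Omega e^{-t\h}\to\frac{|\Omega|}{(2\pi)^d}\int e^{-tu^2}du\;.
\ee
Define finite measures $\nu_z$ on $[-C_0,\infty)$ by $\int F\,d\nu_z=z^{-d}\Tr_\Omega[F(\h)e^{-\h}]$. By \eqref{heat} and the continuity theorem for Laplace transforms, they converge weakly. The limit is the image of $(2\pi)^{-d}|\Omega|e^{-u^2}du$ under $u\mapsto u^2$, and it has no atoms.

When $\pi z\ge2$ we have $n(\lambda)\le e^{E-\lambda}$. The functions $e^\lambda n$ and $e^\lambda n\sigma$ are therefore uniformly bounded. Outside any neighborhood of $E$ they converge uniformly, to $e^\lambda\one_{\lambda<E}$ and to $0$ respectively. Integrating them against $\nu_z$ gives \eqref{weyl}.

\medskip
{\bf Integration of \eqref{limdI}.} The function $e^\lambda n(\lambda)$ is bounded, and it is continuously differentiable in $E$ for the supremum norm on $\lambda\ge-C_0$. By \eqref{heat}, $1-A$ is thus trace class and continuously differentiable in trace norm, which justifies \eqref{dI}. Also $\Tr(1-A)\le Cz^de^E$, so $I\to0$ as $E\to-\infty$ at fixed $z$. Equations \eqref{sumrule} and \eqref{dI} give
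\be
0\le z^{-d-1}\partial_EI\le\pi z^{-d}\Tr_\Omega n\le Ce^E\;.
\ee
For $E\le0$, \eqref{weyl} then shows that $z^{-d-1}\partial_EI\to0$. For $E>0$ the limit is \eqref{limdI}. Dominated convergence gives \eqref{goal}.

\section{Construction of a multiplier of finite range}\label{s:mult}

Here we use the variable $s=E-\lambda$, so that $\sigma(s)=(1+e^{\pi zs/2})^{-1}$. Fix $s_0\ne0$, $w>w_0$ and $|t|<\tau(w)$, with the notation of \eqref{tau}. Let $s_z$ be any sequence tending to $s_0$. We prove that for large $z$ there is a function $M(s)$ with the following two properties.

\begin{enumerate}
\item[(a)] The operator $M(E-\h)$ is bounded and enlarges supports by at most $w$.
\item[(b)] Uniformly in $s\in\mathbb R$, the function $G=\sqrt\sigma\,M$ satisfies
\be\label{G}
\big|G(s)-e^{izt(s-s_z)/2}\big|\le C\sqrt z\,|s-s_z|+o(1)\;.
\ee
\end{enumerate}

We start from
\be\label{Q}
2^{-1/2}e^{-zQ(s)}\le\sqrt{\sigma(s)}\le e^{-zQ(s)},\qquad Q(s)=\frac\pi4s_+=\int_0^\infty\sqrt{(s-v^2)_+}\,dv\;.
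\ee
Decomposing an external field into such layers is analogous to the Buyarov-Rakhmanov representation in potential theory \cite{BR}. The use of wave propagators to localize functions of an operator is also classical \cite{CGT}.

\subsection{Choice of the lengths}

We construct a finite sum
\be
U(s)=\sum_ja_j\sqrt{(s-v_j^2)_+}\;,\qquad a_j\ge0\;,
\ee
whose nodes $v_j>0$ do not depend on $z$ and satisfy $v_j^2\ne s_0$. We call a node {\it low} if $v_j^2<s_0$ and {\it high} if $v_j^2>s_0$. The weights of the low nodes will have positive limits as $z\to\infty$. With $F=U-Q$, we require for large $z$:

\begin{enumerate}
\item[(i)] $\sum_ja_j\le w$.
\item[(ii)] $\sum_{j\ \rm high}a_j/\sqrt{v_j^2-s_z}=|t|$.
\item[(iii)] $F$ attains its maximum over $\mathbb R$ at $s_z$. Moreover $F(s)\le F(s_z)-c$ for $s\ge\bar s$, where $\bar s>s_0$ is fixed and smaller than $v_j^2$ for every high node.
\end{enumerate}

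It suffices to obtain (ii) with $\ge$ in place of $=$, because reducing the high weights by a common factor preserves (i) and (iii). We will use Riemann sums of the integral in \eqref{Q}, with nodes at the right endpoints of the cells. The integrand is nonincreasing in $v$, so such a sum never exceeds the corresponding integral.

\medskip
{\bf Case $s_0<0$.} Let $U$ be a Riemann sum over $[0,w]$. Then (i) holds and all nodes are high. For a fixed, fine enough mesh and large $z$, the sum in (ii) is close to $\tau(w)$ and so exceeds $|t|$. The continuous function $F$ vanishes for $s\le0$, is negative for $s>0$, and tends to $-\infty$ as $s\to\infty$. This gives (iii), with $\bar s=\frac12\min_jv_j^2$.

\medskip
{\bf Case $s_0>0$.} Choose $w_2\in(w_0,w)$ such that $\tau(w)-\tau(w_2)>|t|$, and put
\be
g=\int_{w_0}^{w_2}\sqrt{1-v^2/w_2^2}\,dv\;,\qquad0<g<w_2-w_0\;.
\ee
Next choose $w_1\in(0,w_0)$ so close to $w_0$ that
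\be
a_*:=\sqrt{s_0-w_1^2}\int_{w_1}^{w_0}\frac{dv}{\sqrt{s_0-v^2}}<g\;.
\ee
Let $U_0$ be a Riemann sum over $[0,w_1]\cup[w_2,w]$, and set
\be
U(s)=U_0(s)+a\sqrt{(s-w_1^2)_+}\;,
\ee
where $a$ is fixed by the condition $F'(s_z)=0$.

Suppose first that $s_z=s_0$, and let the mesh tend to zero. Then $U_0'(s_0)\to\frac12\int_0^{w_1}(s_0-v^2)^{-1/2}dv$, while $Q'(s_0)=\frac12\int_0^{w_0}(s_0-v^2)^{-1/2}dv$. Hence $a\to a_*$, and
\be
F(s_0)\to a_*\sqrt{s_0-w_1^2}-\int_{w_1}^{w_0}\sqrt{s_0-v^2}\,dv=\int_{w_1}^{w_0}\frac{v^2-w_1^2}{\sqrt{s_0-v^2}}\,dv>0\;.
\ee
We can thus fix a mesh for which $0<a<g$, $F(s_0)>0$, and the sum in (ii) exceeds $|t|$. By continuity these strict inequalities persist for $s_z$ near $s_0$, with $F(s_z)\ge c$.

Property (i) holds because $w_1+(w-w_2)+g<w$. To check (iii), note that
\be
F(s)\le a\sqrt{(s-w_1^2)_+}-\int_{w_1}^{w_2}\sqrt{(s-v^2)_+}\,dv\;.
\ee
The right-hand side vanishes for $s\le w_1^2$, and it is at most $(a-g)\sqrt s<0$ for $s\ge w_2^2$. On $[w_1^2,w_2^2]$, the low terms of $U$ are concave, the high terms vanish, and $Q$ is linear. There $F$ is concave, so it is maximal at its stationary point $s_z$. This proves (iii), with $\bar s=w_2^2$.

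\subsection{Definition of $M$ and proof of (a) and (b)}

Put $q_j(s)=z\sqrt{v_j^2-s}$ and
\be
e_j(s)=\begin{cases}\cos(a_jq_j(s)),&j\text{ low},\\[4pt]
\cos(a_jq_j(s))-i\,{\rm sgn}(t)\,q_j(s_z)\,\dfrac{\sin(a_jq_j(s))}{q_j(s)},&j\text{ high}.\end{cases}
\ee
These expressions are even in $q_j(s)$, so they are entire functions of $s$. We define
\be
M(s)=\frac1{\sqrt{\sigma(s_z)}}\prod_j\frac{e_j(s)}{e_j(s_z)}\;.
\ee

{\bf Range.} For $s=E-\h$, $q_j^2$ is the Schr\"odinger operator $-\Delta+z^2(W-E+v_j^2)$. Its potential is continuous and bounded below. The bounded operators $\cos(a_jq_j)$ and $\sin(a_jq_j)/q_j$ are the solution operators, at time $a_j$, of the Klein-Gordon equation $\ddot\psi+q_j^2\psi=0$. By the standard local energy estimate, this equation has propagation speed one whatever the size or sign of the potential. So $e_j(E-\h)$ enlarges supports by at most $a_j$, and (a) follows from (i).

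\medskip
{\bf Global bound.} For real $s$ we have $|{\rm Im}\,q_j|=z\sqrt{(s-v_j^2)_+}$. For low nodes, $|e_j|\le e^{a_j|{\rm Im}\,q_j|}$, and $e_j(s_z)$ is at least half of this bound at $s_z$. For high nodes, $|e_j(s_z)|=1$. If $s\le\bar s$, then $q_j(s)\ge cz$ is real and $|e_j|\le C$. If $s\ge\bar s$, then $|e_j|\le Cz\,e^{a_j|{\rm Im}\,q_j|}$.

Let $N$ be the number of nodes, which is fixed. Combining these bounds with \eqref{Q}, we find
\be
|G(s)|\le C\,\big(1+z^N\one_{s\ge\bar s}\big)\,e^{z[F(s)-F(s_z)]}\;.
\ee
By (iii), $G$ is bounded uniformly in $s$ and $z$. This proves \eqref{G} for $|s-s_z|\ge z^{-1/2}$.

\medskip
{\bf Local behavior.} Let $|s-s_z|\le z^{-1/2}$. Since $s_0\ne0$, we have $\sqrt\sigma=e^{-zQ}(1+o(1))$. For low nodes, $e_j=\frac12e^{za_j\sqrt{s-v_j^2}}(1+o(1))$. The function $F$ is smooth near $s_0$, with bounded second derivative, and $F'(s_z)=0$. So $\sqrt\sigma$ and the low nodes contribute to $G$ the factor
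\be
e^{z[F(s)-F(s_z)]}(1+o(1))=1+O\big(z(s-s_z)^2\big)+o(1)\;.
\ee
For high nodes, $q_j(s_z)/q_j(s)=1+o(1)$. Hence $e_j=e^{-i\,{\rm sgn}(t)a_jq_j}+o(1)$, with
\be
q_j(s)-q_j(s_z)=-\frac{z(s-s_z)}{2\sqrt{v_j^2-s_z}}+O\big(z(s-s_z)^2\big)\;.
\ee
By (ii), the high nodes contribute the factor $e^{izt(s-s_z)/2}+O(z(s-s_z)^2)+o(1)$. In this range $z(s-s_z)^2\le\sqrt z\,|s-s_z|$, so the proof of (b) is complete.

\section{Wave packets and proof of Eq.~(\ref{key})}\label{s:packets}

Fix a smooth function $\chi$, supported in the unit ball and normalized in $L^2$. Set
\be
b=\min(z,1/\epsilon)^{1/4},\qquad\ell=b/\sqrt z,\qquad\chi_\ell(y)=\ell^{-d/2}\chi(y/\ell)\;.
\ee
Then $b\to\infty$, $\ell\to0$ and $\epsilon b^2\to0$. The packets are
\be
\phi_{x,u}(y)=e^{izu\cdot(y-x)}\chi_\ell(y-x)\;.
\ee
Plancherel's theorem gives the resolution of the identity $(z/2\pi)^d\int dx\,du\,|\phi_{x,u}\rangle\langle\phi_{x,u}|=1$. The estimates below are uniform for $(x,u)$ in bounded sets.

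\medskip
{\bf Energy.} With $\chi_\ell$ evaluated at $y-x$, we have
\be\label{hphi}
\h\,\phi_{x,u}=e^{izu\cdot(y-x)}\Big[(u^2+W(y))\chi_\ell-\frac{2i}zu\cdot\nabla\chi_\ell-\frac1{z^2}\Delta\chi_\ell\Big]\;.
\ee
Therefore
\be\label{spread}
\big\|(\h-u^2-W(x))\phi_{x,u}\big\|\le C\Big(\epsilon\ell+\frac1{z\ell}\Big)=\frac C{\sqrt z}\Big(\epsilon b+\frac1b\Big)=o(z^{-1/2})\;.
\ee
Since $W(x)\to0$, the spectral measure of $\phi_{x,u}$ concentrates at $u^2$, as stated in the Letter.

\medskip
{\bf Motion.} The packets follow classical trajectories, as in \cite{Hepp}. Let $\dot x_t=u_t$, $\dot u_t=-\frac12\nabla W(x_t)$ and $\dot S_t=\frac12(u_t^2-W(x_t))$, and put $\psi_t=e^{izS_t}\phi_{x_t,u_t}$. With $\xi=y-x_t$,
\be
\frac{2i}z\partial_t\psi_t=e^{iz(S_t+u_t\cdot\xi)}\Big[\big(u_t^2+W(x_t)+\xi\cdot\nabla W(x_t)\big)\chi_\ell-\frac{2i}zu_t\cdot\nabla\chi_\ell\Big]\;.
\ee
On subtracting $\h\psi_t$ by means of \eqref{hphi}, only the Laplacian term and the second-order Taylor remainder of $W$ are left. Thus
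\be
\Big\|\Big(\frac{2i}z\partial_t-\h\Big)\psi_t\Big\|\le C\Big(\frac1{z^2\ell^2}+\epsilon\ell^2\Big)=\frac Cz\Big(\frac1{b^2}+\epsilon b^2\Big)=o(1/z)\;.
\ee
Duhamel's formula then gives, for bounded $t$,
\be\label{transport}
\|e^{-izt\h/2}\psi_0-\psi_t\|\to0\;.
\ee

{\bf Proof of \eqref{key}.} Let $X=x+tu\in\Gamma_u$ be as in \eqref{Gamma}. Choose $w\in(w_0,\delta(x))$ such that $|t|<\tau(w)$. Let $(x',u')$ be the point that the classical flow carries to $(X,u)$ in time $t$. Since $\nabla W=O(\epsilon)$, we have $(x',u')\to(x,u)$. The energy $\lambda_z=u'^2+W(x')$ tends to $u^2$, so $s_z=E-\lambda_z$ tends to $s_0$.

Take the function $M$ of Section \ref{s:mult} for these data, and put $\varphi=M(E-\h)\phi_{x',u'}$. By (a), $\varphi$ is supported within a distance $w+\ell$ of $x'$. Hence $\varphi\in L^2(\Omega)$ for large $z$, and $J\varphi=G(E-\h)\phi_{x',u'}$. The spectral theorem, with \eqref{G} and \eqref{spread}, gives
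\be
\big\|J\varphi-e^{-izt(\h-\lambda_z)/2}\phi_{x',u'}\big\|\le C\sqrt z\,\|(\h-\lambda_z)\phi_{x',u'}\|+o(1)\to0\;.
\ee
By \eqref{transport}, $J\varphi$ equals $\phi_{X,u}$ up to a constant phase and an error $o(1)$. The distance from $\phi_{X,u}$ to the range of $J$ therefore tends to zero, which is \eqref{key}.

\section{Exponential lower bound at zero temperature}

We prove \eqref{crude} by the method of added variables, which is standard for spectral inequalities \cite{JL}.

We use the following form of quantitative unique continuation. Let $\mathcal B_L$ be the centered ball of radius $L$ in $\mathbb R^{d+2}$, with coordinates $(x,y,t)\in\mathbb R^d\times\mathbb R\times\mathbb R$. Let $\Sigma$ be a $(d+1)$-dimensional ball inside $\mathcal B_L\cap\{t=0\}$. Suppose that $\Psi$ solves ${\rm div}(\mathsf a\nabla\Psi)=0$ in $\mathcal B_{2L}$, where the real symmetric matrix $\mathsf a$ is uniformly elliptic and Lipschitz, and that $\Psi=0$ on $\Sigma$. Then
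\be\label{ucp}
\sup_{\mathcal B_L}|\nabla\Psi|\le C\,\|\partial_t\Psi\|_{L^2(\Sigma)}^\alpha\,\|\Psi\|_{L^2(\mathcal B_{2L})}^{1-\alpha}\;.
\ee
The constants $C$ and $\alpha\in(0,1)$ depend only on $d$, $L$, $\Sigma$, and the ellipticity and Lipschitz bounds. This combines three known results. Interior H\"older stability for the Cauchy problem (Theorem 1.7 of \cite{ARRV}) bounds $\Psi$ on a small ball in $\{t>0\}$. Interior propagation of smallness (Theorem 5.1 of \cite{ARRV}) extends the bound to $L^2(\mathcal B_{3L/2})$. The interior gradient estimate then gives \eqref{ucp}.

Let $\psi$ be a unit vector in the range of $\one_{\h\le1}$. Put
\be
\beta(x)=W(x)+C_0+1\ge1,\qquad\Lambda=z\sqrt{\h+C_0+1},\qquad\Psi(x,y,t)=e^{izy}\,\big(\Lambda^{-1}\sinh(t\Lambda)\psi\big)(x)\;.
\ee
Since $\Lambda^2=-\Delta+z^2\beta$, we have
\be
\Delta_x\Psi+\partial_y\big(\beta(x)\partial_y\Psi\big)+\partial_t^2\Psi=0,\qquad\Psi|_{t=0}=0,\qquad\partial_t\Psi|_{t=0}=e^{izy}\psi(x)\;.
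\ee
On a fixed ball, the ellipticity and Lipschitz bounds of this equation do not depend on $z$ or $\epsilon$. On the range of $\one_{\h\le1}$ we have $z\le\Lambda\le z\sqrt{C_0+2}$, so that $\|\Psi\|_{L^2(\mathcal B_{2L})}\le Ce^{Cz}$.

Choose $L$ such that $\overline\Omega\times\{(0,0)\}\subset\mathcal B_L$, and choose $\Sigma$ in the region $x\notin\overline\Omega$. Applying \eqref{ucp} to the real and imaginary parts of $\Psi$ gives
\be
\|\psi\|_{L^2(\Omega)}\le Ce^{Cz}\,\|\psi\|_{L^2(\Omega^c)}^\alpha\;.
\ee
The squares of these two norms add up to $1$. Hence $\|\psi\|^2_{L^2(\Omega^c)}\ge e^{-C_1z}$ for a suitable $C_1$ and large $z$. It follows that
\be
\|\one_\Omega\one_{\h\le1}\one_\Omega\|=\|\one_\Omega\one_{\h\le1}\|^2\le1-e^{-C_1z}\;,
\ee
which is \eqref{crude}.

\end{document}
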